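\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf Natural boundaries and single-valued solutions of the
Kuramoto--Sivashinsky and related differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\textbf{Abstract.}
We prove that every solution of
$\nu u'''+bu''+\mu u'+u^2/2+A=0$, and of a third order equation of Conte and
Ng, either is elliptic or degenerate elliptic, or is multivalued and has a
natural boundary. For a class of equations of arbitrary order, we prove that
a solution which is not elliptic or degenerate elliptic has uncountably many
singular points, and hence no closed form.
\end{quotation}

{\footnotesize\noindent
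{\it Mathematics Subject Classification:} 34M35, 34M05, 30B40.}

\section{Introduction}

The fronts, pulses and periodic patterns of an autonomous evolution equation
solve the ordinary differential equation (ODE) which governs its travelling
waves. This ODE is seldom integrable, and the problem is then to determine
those of its solutions which are single-valued or can be written in closed
form. The standard test case comes from the Kuramoto--Sivashinsky (KS)
equation,
\begin{equation}\label{KS}
\nu u'''+bu''+\mu u'+\frac{u^2}{2}+A=0,\qquad \nu\ne0 .
\end{equation}
A second one was proposed by Conte and Ng \cite{CN},
\begin{equation}\label{CN}
c_0u'''+6u^4+c_1u''+c_2uu'+c_4u'+c_5u^2+c_6u+c_7=0,\qquad c_0\ne0 .
\end{equation}
All coefficients are complex constants.

Let $W$ be the class formed by the elliptic functions, the rational functions
of one exponential $e^{kz}$ and the rational functions. Eremenko \cite{E}
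proved that a solution of (\ref{KS}) which is meromorphic in the whole plane
belongs to $W$, and Conte and Ng did the same for (\ref{CN}). These solutions
are known explicitly, and nonconstant ones exist only under constraints on the
coefficients. As Eremenko points out, his theorem does not exclude explicit
solutions with singularities other than poles. In fact (\ref{KS}) always has a
solution given by a convergent Laurent series. It is called the general
analytic solution in \cite{YCM,CM}, where the problem of finding it in closed
form is posed. On the other hand, Thual and Frisch \cite{TF} gave numerical
evidence of a natural boundary, of the kind observed by Chang, Tabor and Weiss
\cite{CTW} in the H\'enon--Heiles system. Natural boundaries are classical for
Chazy's equation \cite{Chazy}, which can be solved explicitly, but to our
knowledge their existence has not been proved for (\ref{KS}) or (\ref{CN}).
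We settle these questions by treating all solutions, with no assumption on
their singularities.

Both equations belong to the following family. Let $n,d\ge2$ be integers such
that $p=n/(d-1)$ is an integer. Give $u^{(j)}$ the weight $p+j$ and consider
\begin{equation}\label{E}
u^{(n)}=P_0+P_1+P_2+\cdots,
\end{equation}
where $P_k$ is a polynomial in $u,\dots,u^{(n-1)}$, homogeneous of weight
$n+p-k$, and where $u^d$ occurs in $P_0$ with a nonzero coefficient. The
leading order equation
\begin{equation}\label{E0}
w^{(n)}=P_0(w,\dots,w^{(n-1)})
\end{equation}
has finitely many solutions $cz^{-p}$ with $c\ne0$, called the
\emph{balances}. The Fuchs indices of a balance are the roots $r$ of the
indicial polynomial obtained by substituting $z^{r-p}$ into the linearization
of (\ref{E0}). For (\ref{KS}) and (\ref{CN}), $P_0$ is a multiple of $u^d$,
we have $(d,p)=(2,3)$ and $(4,1)$, and the indicial equations are
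\begin{equation}\label{indices}
(r+1)(r^2-13r+60)=0\quad\hbox{and}\quad (r+1)(r^2-7r+18)=0 .
\end{equation}
The two indices other than $-1$ are thus nonreal, with positive real part.

A \emph{solution} $u$ will always mean a complete analytic function. Its
Riemann surface $R$ consists of all the holomorphic germs $q$ obtained from
one of them by analytic continuation, and $z(q)\in\C$ denotes the centre of
$q$. We give $R$ the path metric defined by $|dz|$ and denote its completion
by $\overline R$. The projection $z$ extends continuously to $\overline R$.
The points of $\partial R=\overline R\setminus R$ are the \emph{singular
points} of $u$; the poles are among them.

A \emph{natural boundary} is a curve of singular points which borders an open
part of $R$. Precisely, it is a set $h(\Gamma\times\{\infty\})\subset\partial R$,
where $\Gamma$ is a circle or an open interval and
$h:\Gamma\times(0,\infty]\to\overline R$ is a continuous map such that
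\begin{enumerate}
\item $h$ is a homeomorphism of $\Gamma\times(0,\infty)$ onto an open subset
of $R$,
\item the plane curve $\gamma\mapsto z(h(\gamma,\infty))$ is not constant.
\end{enumerate}

We say that $u$ has a \emph{closed form} if it is obtained from functions
meromorphic in $\C$ by finitely many of the following operations:
differentiation, integration, composition, substitution into a function
meromorphic in $\C^k$, and solution of algebraic equations or of linear ODEs
whose coefficients have already been constructed. This covers quadratures,
the classical special functions, abelian functions and all their compositions.
Khovanskii \cite{Kh1}, \cite[Chapter 5]{Kh2} proved that these operations
preserve the class of multivalued functions whose continuation can break down
over at most countably many points. Hence $z(\partial R)$ is at most countable
if $u$ has a closed form.

Our results are the following.

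\begin{thm}\label{T1}
Let $u$ be a solution of (\ref{KS}) or (\ref{CN}) which is not in the class
$W$.
\begin{enumerate}
\item[(a)] The solution $u$ has a natural boundary. More precisely, it has
singular points other than poles, and each of them lies in the closure of a
natural boundary.
\item[(b)] The number of determinations of $u$ is unbounded. In particular
$u$ is not single-valued.
\item[(c)] The solution $u$ has no closed form.
\end{enumerate}
Moreover, there is a constant $C$ such that, for large $|M|$, the solution
with $u(0)=M$, $u'(0)=u''(0)=0$, and every solution with sufficiently close
initial values, cannot be continued along any path which leaves the disc
$|z|\le C|M|^{-1/p}$.
\end{thm}

The lists of \cite{E,CN} therefore contain all the single-valued solutions,
whatever their domain, and all the closed form solutions. For instance,
suppose that $b^2\ne16\mu\nu$ and that the coefficients of (\ref{KS}) are not
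among the isolated values of \cite[Table 1]{YCM}. Then every nonconstant
solution, including the sum of the Laurent series, has the properties
(a)--(c).

Part (c) holds in any order under the following condition, where the principal
part of a polynomial is the sum of its terms of highest weight.
\begin{enumerate}
\item[(F)] At each balance, every real Fuchs index $r\ge0$ is simple, and is
the weight of a polynomial first integral of (\ref{E}) whose principal part
has a nonzero differential along this balance.
\end{enumerate}
Condition (F) holds in particular when there is no real index $r\ge0$, as in
(\ref{indices}).

\begin{thm}\label{T2}
Assume (F), and let $u$ be a solution of (\ref{E}) which is not in the class
$W$. Then the singular points of $u$ other than poles form a nonempty perfect
set, whose projection to the plane is uncountable. In particular $u$ has no
closed form.
\end{thm}

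In place of Nevanlinna theory we use a rescaling argument in the manner of
Zalcman \cite{Z}, which needs no global hypothesis. This gives
Theorem~\ref{T2} in section~\ref{S2}, where the final periodicity argument is
Eremenko's. In section~\ref{S3} we construct a homogeneous function of
$u,u',u''$ which has no saddle point along the solutions of (\ref{E0}), and we
obtain the natural boundary as the set of end points of its gradient lines.
The idea of following the gradient of a norm whose critical points along the
leaves are all extrema is due to Alvarez and Deroin \cite{AD}, who applied it
to the Jouanolou foliation of degree two; see Gehlawat \cite{G} for higher
degrees. Multivaluedness is proved in section~\ref{S4}.

\section{Singular points and the class $W$}\label{S2}

Write $x(q)=(x_0,\dots,x_{n-1})$ for the jet $(u,\dots,u^{(n-1)})$ at $q\in R$,
and $\delta(q)$ for the radius of convergence of $q$. The disc of convergence
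lifts to $R$. If $\delta(q)<\infty$, one of its radii ends at a singular
point, so that $\delta(q)=\dist(q,\partial R)$. For $\xi\in\partial R$ we put
\[
B(\xi,\rho)=\{q\in R:\ \dist(q,\xi)<\rho\}.
\]
This set is connected, since any two of its points can be joined inside it to
a common point close to $\xi$.

\subsection{Rescaling}

For $\lambda\in\C^*$ put
\[
\lambda\cdot x=(\lambda^{p+j}x_j)_j,\qquad \|x\|=\max_j|x_j|^{1/(p+j)},
\]
so that $\|\lambda\cdot x\|=|\lambda|\,\|x\|$. We call these maps dilations.
The function $\lambda^{-p}u(z(q)+t/\lambda)$ of $t$ will be called $u$
\emph{rescaled at $q$ by $\lambda$}. It has the jet $\lambda^{-1}\cdot x(q)$
at $t=0$ and satisfies
\begin{equation}\label{resc}
u^{(n)}=P_0+\lambda^{-1}P_1+\lambda^{-2}P_2+\cdots .
\end{equation}
Suppose that $|\lambda_k|\to\infty$ and $\lambda_k^{-1}\cdot x(q_k)\to x^0$.
By continuous dependence, the rescaled functions converge to the solution $w$
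of (\ref{E0}) with initial jet $x^0$, along every path on which $w$ can be
continued.

\begin{lemma}\label{L1}
There is a constant $C$, depending only on the equation, such that
\[
C^{-1}\le(1+\|x(q)\|)\min(1,\delta(q))\le C
\]
for every solution and every $q\in R$.
\end{lemma}

\begin{proof}
Rescale at $q$ by $\lambda=1+\|x(q)\|$. The coefficients of (\ref{resc}) and
the initial values are then uniformly bounded, and Cauchy's existence theorem
gives the lower bound.

If the upper bound fails, there are solutions $u_k$, with jets $x^k$,
holomorphic in discs $|z|<2\rho_k\le1$ and such that
$\rho_k\|x^k(0)\|\to\infty$. Let $z_k$ maximize $(\rho_k-|z|)\|x^k(z)\|$ in
$|z|\le\rho_k$, and put $\lambda_k=\|x^k(z_k)\|$, $s_k=\rho_k-|z_k|$. Then
$s_k\lambda_k\to\infty$, and $\|x^k\|\le2\lambda_k$ for $|z-z_k|\le s_k/2$.
Hence a subsequence of the $u_k$, rescaled at $z_k$ by $\lambda_k$, converges
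to a bounded entire solution $w$ of (\ref{E0}) whose jet at $0$ has norm $1$.
Thus $w$ is a nonzero constant, which is impossible because $u^d$ occurs in
$P_0$.
\end{proof}

In particular $\|x(q)\|\to\infty$ if and only if $\delta(q)\to0$.

\subsection{Isolated singular points}

Given $a\in\C$, put $z=a+e^\zeta$ and $y(\zeta)=e^\zeta\cdot x$. Equation
(\ref{E}) becomes
\begin{equation}\label{Y}
\frac{dy}{d\zeta}=F(y,e^\zeta),
\end{equation}
where $F_j=(p+j)y_j+y_{j+1}$ for $j<n-1$, and
$F_{n-1}(y,Z)=(p+n-1)y_{n-1}+\sum_kZ^kP_k(y)$. The nonzero solutions $y^*$ of
$F(y^*,0)=0$ are the jets of the balances at $z=1$, and the Fuchs indices are
the eigenvalues of $J=\partial_yF(y^*,0)$.

Let $I$ be a polynomial first integral of weight $r$, with principal part
$I_0$. Then $e^{r\zeta}I(x)$ is a polynomial in $(y,e^\zeta)$ which reduces to
$I_0(y)$ when $e^\zeta$ is replaced by $0$. Consequently
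$dI_0(y)F(y,0)=rI_0(y)$, and differentiation at $y^*$ gives
\begin{equation}\label{left}
dI_0(y^*)\,J=r\,dI_0(y^*).
\end{equation}

\begin{lemma}\label{L2}
Assume (F). Let $y$ be a solution of (\ref{Y}) in a left half-plane, with
$\|y\|$ bounded above and away from zero. Then $y$ has the period $2\pi i$, so
that the corresponding function $u$ has a pole at $a$. For given values of the
polynomial first integrals there are only finitely many such $y$.
\end{lemma}

\begin{proof}
If $\Re\zeta_k\to-\infty$, a subsequence of $y(\zeta+\zeta_k)$ converges to a
bounded entire solution of $y'=F(y,0)$, that is, to one of the finitely many
constants $y^*$. Since half-planes are connected, $y$ tends to a single $y^*$,
uniformly as $\Re\zeta\to-\infty$.

It now suffices to show that two such solutions $y,\tilde y$, with the same
limit and the same values of the first integrals, coincide; periodicity
follows by taking $\tilde y(\zeta)=y(\zeta+2\pi i)$. The difference
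$\Delta=y-\tilde y$ satisfies a linear system whose matrix tends to $J$
uniformly as $\Re\zeta\to-\infty$. Suppose that $\Delta\not\equiv0$, and
choose $\zeta_k$ with
\[
\Re\zeta_k\le-k,\qquad
2|\Delta(\zeta_k)|\ge\sup_{\Re\zeta\le-k}|\Delta(\zeta)|.
\]
A subsequence of $\Delta(\zeta+\zeta_k)/|\Delta(\zeta_k)|$ converges to
$e^{J\zeta}v$, where $|v|=1$ and $|e^{J\zeta}v|\le2$ for $\Re\zeta\le0$. The
bound on the imaginary axis shows that $v$ is a sum of eigenvectors $v_r$ with
real eigenvalues $r$. The bound on the negative axis shows that these $r$ are
nonnegative.

Take one such $r$ with $v_r\ne0$, and the first integral $I$ given by (F).
Since $I$ has the same value on $y$ and $\tilde y$, we obtain in the limit
$dI_0(y^*)v=0$. By (\ref{left}), $dI_0(y^*)$ is a nonzero left eigenvector of
$J$ for the simple eigenvalue $r$. It therefore annihilates the other
eigenvectors but not $v_r$, a contradiction.
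\end{proof}

\begin{lemma}\label{L3}
Assume (F), and let $u$ be a solution of (\ref{E}).
\begin{enumerate}
\item[(i)] If all the singular points in a neighbourhood of
$\xi\in\partial R$ have the same projection, then $\xi$ is a pole.
\item[(ii)] There is $\rho_0>0$ such that each pole is at distance at least
$\rho_0$ from all the other singular points.
\item[(iii)] If all the singular points are poles, then $u\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the singular points within distance $2\rho$ of $\xi$ all lie
over $a$. For $q\in B(\xi,\rho)$, the nearest singular points are among these.
Hence $\delta(q)=|z(q)-a|$, and the radius from $z(q)$ to $a$ ends at a
singular point $\xi(q)$. If $q'$ is close to $q$, the segment from $z(q')$ to
$a$ lies, except for $a$, in the disc of convergence of $q$, so that
$\xi(q')=\xi(q)$. Thus $\xi(q)$ is constant on $B(\xi,\rho)$, and letting
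$q\to\xi$ shows that it equals $\xi$. Therefore
\[
\dist(q,\xi)=\delta(q)=|z(q)-a|,\qquad q\in B(\xi,\rho).
\]
It follows that all paths in $0<|z-a|<\rho$ lift to $B(\xi,\rho)$, which is
thus a covering of this punctured disc. So $y$ is defined in a left
half-plane. By Lemma~\ref{L1}, $\|y\|=|z-a|\,\|x\|$ is bounded above and away
from zero when $\rho$ is small, and Lemma~\ref{L2} applies.

(ii) The last two sentences apply to any pole. Hence only finitely many
Laurent series occur at the poles of $u$. Take $\rho_0$ smaller than their
radii of convergence.

(iii) In this case $\overline R$ is a complete flat surface and
$z:\overline R\to\C$ is a local isometry, hence a covering, hence a bijection.
So $u$ is meromorphic in $\C$, and we may assume it nonconstant. As in
\cite{E}, two poles with the same Laurent series differ by a period, so there
are finitely many poles modulo the group $\Omega$ of periods. By
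Lemma~\ref{L1}, $u$ is bounded at distance at least $1$ from its poles. Thus
$u$ is meromorphic on the compactification of $\C/\Omega$, which means that
$u\in W$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\Sigma$ be the set of singular points which are not poles. By (iii) and
(ii) it is nonempty, closed in the complete space $\overline R$, and at a
positive distance from the poles. By (i), no nonempty open subset of $\Sigma$
lies over a single point. Hence $\Sigma$ has no isolated point, and each of
the closed sets $\{\xi\in\Sigma:z(\xi)=a\}$ is nowhere dense in $\Sigma$. By
Baire's theorem $z(\Sigma)$ is uncountable. This proves Theorem~\ref{T2}, and
with it Theorem~\ref{T1}(c). \qed

\medskip\noindent
{\bf Remark.}
When $P_0$ is a multiple of $u^d$, the indicial equation is
\[
(p-r)(p+1-r)\cdots(p+n-1-r)=(p+1)(p+2)\cdots(p+n).
\]
For $0\le r\le p+n-1$ the left side is smaller in modulus than the right side.
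For larger $r$ it has the sign $(-1)^n$ and its modulus increases. Hence (F)
holds for every odd $n$, whatever the terms of lower weight. For even $n$ the
only real index $r\ge0$ is $2p+n$, and it is simple. If the equation has the
form $u^{(n)}+\sum_{j<n/2}b_ju^{(2j)}=f(u)$, its energy integral has weight
$2p+n$ and $\partial I_0/\partial x_{n-1}=x_1$, so (F) holds again. This
includes the travelling waves of the Kawahara equation and the stationary
cubic Swift--Hohenberg equation.

\medskip\noindent
{\bf Remark.}
Condition (F) cannot be omitted. The equation $u''+5u'+6u=6u^2$ has the index
$6$ and the closed form solutions $e^{-2z}\wp(e^{-z};0,g_3)$, which are not in
$W$ if $g_3\ne0$.

\section{Natural boundaries}\label{S3}

From now on the equation is (\ref{KS}) or (\ref{CN}). After multiplying $u$ by
a constant, the leading order equation is
\begin{equation}\label{W}
w'''=w^d,\qquad d=1+3/p,\quad p\in\{1,3\}.
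\end{equation}

\subsection{A function without saddle points}

Put $a_j=(p+1)/(p+j)$ and $\varepsilon=2/(p+2)$, so that $a_1=1$ and
$2a_2=2-\varepsilon$. Define
\[
N_0=d^{-1/3}|x_0|^{2a_0},\quad N_1=|x_1|^2,\quad
N_2=d^{-(2+\varepsilon)/3}|x_2|^{2a_2},\qquad
N=\sum_{j=0}^2\frac{N_j}{a_j}.
\]
Since $2a_j>1$, the function $N$ is of class $C^1$ on $\C^3$, and
$N(\lambda\cdot x)=|\lambda|^{2p+2}N(x)$.

\begin{lemma}\label{L4}
If $w\not\equiv0$ solves (\ref{W}), every critical point of the function
$z\mapsto N(w(z),w'(z),w''(z))$ is a strict local minimum.
\end{lemma}

\begin{proof}
Let $\partial=\partial/\partial z$. Where $x_0x_1x_2\ne0$, put
\[
m_0=\frac{x_1}{x_0},\quad m_1=\frac{x_2}{x_1},\quad m_2=\frac{x_0^d}{x_2},
\qquad v_j=N_jm_j .
\]
The $v_j$ extend continuously to $\C^3$, and $\partial N=v_0+v_1+v_2$. They
vanish exactly when $x_0x_1$, $x_1x_2$, $x_2x_0$ respectively vanish.

Consider first a critical point with $x_0x_1x_2\ne0$. It suffices to prove
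that $|\partial^2N|<\partial\bar\partial N$ there. From
\[
m_0'=m_0(m_1-m_0),\quad m_1'=m_1(m_2-m_1),\quad m_2'=m_2(d\,m_0-m_2)
\]
we obtain
\[
\partial\bar\partial N=\sum_ja_j\frac{|v_j|^2}{N_j},\qquad
\partial^2N=\sum_j(a_j-1)\frac{v_j^2}{N_j}
+\frac{v_0v_1}{N_1}+\frac{v_1v_2}{N_2}+d\,\frac{v_2v_0}{N_0}.
\]
Put $\alpha=v_0/v_1$ and $\beta=-v_2/v_1$, so that $\beta=\alpha+1$ at the
critical point. Put also $t=|\alpha|$, $s=|\beta|$ and
$\tau=t^{-\varepsilon}$. Then
\[
t=d^{-1/3}\frac{|x_0|^{(p+2)/p}}{|x_2|},\qquad
s=d^{-(2+\varepsilon)/3}\frac{|x_0|^d}{|x_1|\,|x_2|^{\varepsilon}},
\]
and the constants in $N$ have been chosen so that
\[
\frac{N_0}{d\,N_1}=s^2\tau^2,\qquad \frac{N_0}{d\,N_2}=t^2\tau .
\]
It follows that
\begin{align*}
\frac{N_0}{d\,|v_1|^2}\,\partial\bar\partial N
&=\frac{a_0}{d}t^2+s^2\tau^2+a_2t^2\tau s^2,\\
\frac{N_0}{d\,v_1^2}\,\partial^2N
&=\frac{a_0-1}{d}\alpha^2+(a_2-1)t^2\tau\beta^2
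+\bigl(s^2\tau^2\alpha-t^2\tau\beta-\alpha\beta\bigr).
\end{align*}
Since $\bar\alpha=\bar\beta-1$, the last bracket factors:
\[
s^2\tau^2\alpha-t^2\tau\beta-\alpha\beta
=\alpha\beta(\tau^2\bar\beta-\tau\bar\alpha-1)
=\alpha\beta(\tau-1)(1+\tau\bar\beta).
\]
Now $a_0>1>a_2$, $d\le4$ and $2a_2-1\ge1/3$. Using also
$ts|\tau-1|\le t^2/4+s^2(\tau-1)^2$, we get
\begin{align*}
\frac{N_0}{d\,|v_1|^2}\bigl(\partial\bar\partial N-|\partial^2N|\bigr)
&\ge\frac{t^2}{4}+s^2\tau^2+\frac{t^2\tau s^2}{3}-ts|\tau-1|(1+\tau s)\\
&\ge s^2\Phi,\qquad \Phi=2\tau-1+\frac{t^2\tau}{3}-t\tau|\tau-1| .
\end{align*}
Recall that $0<\varepsilon<1$. If $t\le1$, then $\tau\ge1$ and $t\tau\le1$, so
$\Phi\ge\tau>0$. If $t>1$, then $\tau<1<t\tau$. As $1/(3\tau)+\tau-1>0$, this
gives
\[
\Phi=2\tau-1+t\tau\Bigl(\frac t3+\tau-1\Bigr)>3\tau+\frac1{3\tau}-2\ge0 .
\]

Consider next a critical point, say $z=0$, at which some $x_j$ vanishes. Then
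two of the $v_j$ vanish, hence all three, and exactly one coordinate is
nonzero. In each case one term of $N$ increases faster than the only nonzero
term can decrease:
\begin{itemize}
\item if $x_0\ne0$, then $N_2\ge c|z|^{2a_2}$ and $N_0=N_0(0)+O(|z|^3)$;
\item if $x_1\ne0$, then $N_0\ge c|z|^{2(d+2)/3}$ and
$N_1=N_1(0)+O(|z|^{d+2})$;
\item if $x_2\ne0$, then $N_1\ge c|z|^2$ and $N_2=N_2(0)+O(|z|^{2d+1})$.
\end{itemize}
Here $c>0$ and $z$ is small. So $0$ is again a strict local minimum.
\end{proof}

\subsection{The gradient lines}

Put $g=N^{1/(2p+2)}$. Then $g(\lambda\cdot x)=|\lambda|g(x)$, so $g$ is
comparable to $\|x\|$. For a solution $u$ of the full equation we write $g(q)$
for $g(x(q))$, and $\nabla g$ for the gradient on $R$. Rescaling at $q$ by
$g(q)$ shows that
\begin{equation}\label{up}
|\nabla g|\le Cg^2\qquad\hbox{wherever } g\ge1 .
\end{equation}
The next lemma gives the opposite inequality at the points which can be
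reached from a lower level.

\begin{lemma}\label{L5}
For each $\theta>1$ there are $\eta>0$ and $\Lambda_1\ge2$, independent of the
solution, with the following property. Suppose that $g(q)\ge\Lambda_1$ and
that $q$ belongs to a connected set $E\subset R$ on which $g\le g(q)$. If $E$
contains a point where $g\le g(q)/\theta$, then
$|\nabla g(q)|\ge\eta\,g(q)^2$.
\end{lemma}

\begin{proof}
Otherwise there are such points $q_k$ and sets $E_k$, possibly for different
solutions, with $\lambda_k=g(q_k)\to\infty$ and
$|\nabla g(q_k)|/\lambda_k^2\to0$. A subsequence of the solutions rescaled at
$q_k$ by $\lambda_k$ converges near $0$ to a solution of (\ref{W}), along
which $g$ has a critical point at $0$ with value $1$. By Lemma~\ref{L4} there
is a closed disc centred at $0$ on which $g\ge1$, with $g>1$ on its boundary.
For large $k$, the corresponding disc centred at $q_k$ satisfies
$g>\lambda_k/\theta$ throughout and $g>\lambda_k$ on its boundary. The second
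inequality confines $E_k$ to this disc, and this contradicts the first.
\end{proof}

\begin{lemma}\label{L6}
Let $q_0\in R$, $\theta>1$ and $\Lambda\ge\max(\Lambda_1,\theta g(q_0))$. Let
$D$ be the component of $\{g<\Lambda\}$ containing $q_0$, and $\Gamma$ its
boundary in $R$. Then $\Gamma$ is a one-dimensional manifold (possibly empty),
and there is a continuous map $h:\Gamma\times[0,\infty]\to\overline R$ such
that
\begin{enumerate}
\item[(i)] $h(\gamma,0)=\gamma$, and $h$ is a homeomorphism of
$\Gamma\times(0,\infty)$ onto $R\setminus(D\cup\Gamma)$;
\item[(ii)] $e(\gamma)=h(\gamma,\infty)$ is a singular point;
\item[(iii)] if $q=h(\gamma,s)$ and $s<\infty$, the path
$h(\gamma,[s,\infty])$ from $q$ to $e(\gamma)$ has length at most
$8/(\eta\,g(q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the closed subset $Z$ and the open subset $O\supset Z$ of $R$ defined
by
\[
Z=\{g\ge\Lambda,\ |\nabla g|\ge\eta g^2\},\qquad
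O=\{g>1,\ |\nabla g|>\eta g^2/2\}.
\]
Approximating the continuous field $\nabla g/(g|\nabla g|)$ by means of a
partition of unity, we obtain a smooth real vector field $V$ on $O$ with
\[
|V|\le2/g,\qquad \eta g/4\le Vg\le2Cg,
\]
the last inequality by (\ref{up}). Let $\phi_s$ be its flow. On a bounded time
interval, a trajectory has finite length and $g$ is bounded along it. By
Lemma~\ref{L1} it converges in $R$ at the ends of this interval. Hence a
trajectory can be prolonged for as long as it stays in $Z$.

Let $\gamma\in\Gamma$. Lemma~\ref{L5} with $E=D\cup\{\gamma\}$ shows that
$\gamma\in Z$. In particular $\nabla g(\gamma)\ne0$. So near $\gamma$ the level
set $g=\Lambda$ is a $C^1$ arc transverse to $V$, its side $g<\Lambda$ belongs
to $D$, and the arc coincides with $\Gamma$. Lemma~\ref{L5} with
$E=D\cup\phi_{[0,s]}(\gamma)$ shows that the forward trajectory of $\gamma$
stays in $Z$. Therefore $h(\gamma,s)=\phi_s(\gamma)$ is defined for all
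$s\ge0$.

For a point $q$ of this trajectory we have
$g(\phi_s(q))\ge e^{\eta s/4}g(q)$. The length of the trajectory after $q$ is
thus at most $8/(\eta g(q))$. Hence $h(\gamma,s)$ converges as $s\to\infty$,
uniformly in $\gamma$, and the limit is a singular point because $g\to\infty$.
This proves (ii), (iii) and the continuity of $h$.

On $\Gamma\times(0,\infty)$, the map $h$ is a local homeomorphism by
transversality, and it is injective because $g$ increases along trajectories.
It remains to prove that the open set
$R'=D\cup h(\Gamma\times[0,\infty))$ is closed, for then $R'=R$. The closure
of $D$ in $R$ is $D\cup\Gamma$. Suppose that $\phi_{s_k}(\gamma_k)\to q\in R$.
Then $q\in Z$ and the $s_k$ are bounded, so we may assume that $s_k\to s$. By
continuous dependence, each point $\phi_{-\sigma}(q)$ with $0\le\sigma<s$
which is defined is a limit of points of $Z$, and so lies in $Z$. Hence
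$\phi_{-s}(q)$ is defined. It is the limit of $\gamma_k$ and belongs to
$\Gamma$, so that $q\in R'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(a) and of the last assertion}

Let $u\notin W$. By Lemma~\ref{L3}(iii) there is a singular point which is not
a pole; let $\xi$ be any such point. Apply Lemma~\ref{L6} with any $q_0$ and
$\theta=2$. For small $\rho$ we have $g>\Lambda$ on the connected set
$B(\xi,\rho)$, which is therefore contained in $h(\Gamma'\times(0,\infty))$
for one component $\Gamma'$ of $\Gamma$. Every singular point at distance less
than $\rho$ from $\xi$ is a limit of points $q\in B(\xi,\rho)$ with
$g(q)\to\infty$. By Lemma~\ref{L6}(iii) it lies in the closure of
$e(\Gamma')$. If $z\circ e$ were constant on $\Gamma'$, then $\xi$ would be a
pole by Lemma~\ref{L3}(i). Hence $e(\Gamma')$ is a natural boundary, and its
closure contains $\xi$. This proves (a).

For the last assertion, let $w$ be the solution of (\ref{W}) with the jet
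$(1,0,0)$ at $0$. This is a critical point of $g$, so by Lemma~\ref{L4} there
are $\rho>0$ and $\theta>1$ such that $w$ is holomorphic in a neighbourhood of
$|t|\le\rho$ and $g>\theta g(1,0,0)$ on $|t|=\rho$. Let $q_0$ be a germ at $0$
with the jet $(M,0,0)$, and rescale it by $\lambda$, where $\lambda^p=M$. For
large $|M|$ we find that
\[
\Lambda:=\theta g(q_0)>\Lambda_1,\qquad
g>\Lambda\ \hbox{ on the circle } |z|=\rho/|\lambda|\hbox{ around } q_0 .
\]
These conditions are open with respect to the initial values. The component
$D$ of Lemma~\ref{L6} lies inside this circle, and every point of $R$ is
within distance $8/(\eta\Lambda)$ of $D$. Since $\Lambda$ is comparable to
$|\lambda|=|M|^{1/p}$, the whole of $z(R)$ lies in a disc
$|z|\le C|M|^{-1/p}$. \qed

\section{Multivaluedness}\label{S4}

We shall show that, close to any singular point, $u$ looks somewhere like a
balance. If $u$ had a bounded number of determinations, this would produce a
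pole nearby.

\subsection{The leading order equation}

\begin{lemma}\label{L7}
Let $K$ be a nonempty closed subset of $\C^3\setminus\{0\}$, invariant under
the dilations and under analytic continuation along the solutions of
(\ref{W}). Then $K$ contains the jet $y^*$ of a balance.
\end{lemma}

\begin{proof}
It suffices to find in $K$ a jet of a solution $c(z-a)^{-p}$, since a dilation
takes such a jet to $y^*$.

Suppose first that $x_1\ne0$ on $K$. The function $f=x_0^{p+1}/x_1^p$ is
invariant under dilations, so $|f|$ attains its maximum on $K$. Along the
solution $w$ through a point of maximum, $f$ is holomorphic and therefore
constant. The constant is not zero, and $w^{p+1}=f\,w'^{\,p}$ gives
$w=c(z-a)^{-p}$.

Suppose now that $K$ contains a point with $x_1=0$. We claim that we may
assume it also contains a jet with
\begin{equation}\label{start}
w=w_0>0,\qquad |\arg w'|<\pi/5,\qquad |\arg w''|<2\pi/5 .
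\end{equation}
If $x_0=0$ or $x_2=0$, a dilation makes the remaining coordinate positive, and
then $w,w',w''$ are all positive for small $z>0$. Otherwise make $x_0$
positive by a dilation. On the two arcs along which $w$ increases from $x_0$
through real values, we have
\[
w'\sim\pm\sqrt{2x_2(w-x_0)},\qquad w''\to x_2\qquad(w\to x_0).
\]
The substitution $w(z)\mapsto w(\omega z)$ with $\omega^3=1$ preserves
(\ref{W}) and the family of solutions $c(z-a)^{-p}$, so we may apply it to
$K$. It multiplies $w'$ by $\omega$ and $w''$ by $\omega^2$. For one of the six
choices of the sign and of $\omega$ we get $|\arg w'|\le\pi/6+o(1)$ and
$\arg w''=2\arg w'+o(1)$. This proves the claim.

Starting from (\ref{start}), take $w\ge w_0$ as a real independent variable
and put $Y=w'^{\,2}/2$. Then $dY/dw=w''$ and $d^2Y/dw^2=w^d(2Y)^{-1/2}$, with
the principal branch of the root. Thus
\begin{equation}\label{int}
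Y(w)=Y(w_0)+(w-w_0)\frac{dY}{dw}(w_0)
+\int_{w_0}^w(w-\sigma)\,\sigma^d\,(2Y(\sigma))^{-1/2}\,d\sigma .
\end{equation}
The convex sector $S=\{|\arg Y|<2\pi/5\}$ contains both initial values and is
mapped into itself by $Y\mapsto(2Y)^{-1/2}$. Hence $Y$ and $dY/dw$ stay in
$S$, and $\Re Y$ increases. In particular $Y$ is bounded away from zero, and
it exists for all $w\ge w_0$. It describes a continuation of our solution
along the path $z=\int dw/\sqrt{2Y}$, so the jets $(w,\sqrt{2Y},dY/dw)$ belong
to $K$.

Put $m=2(d+2)/3=2(p+1)/p$, so that $d-m/2=m-2$. In $S$ the real part and the
modulus are comparable. The part $\sigma\ge w/2$ of the integral in
(\ref{int}) therefore gives
\[
\Re Y(w)\ge c\,w^{d+2}(\Re Y(w))^{-1/2}\qquad(w\ge2w_0),
\]
whence $|Y|\ge c'w^m$. Inserting this in (\ref{int}) gives $|Y|=O(w^m)$.
Define $Y_*>0$ by $m(m-1)Y_*=(2Y_*)^{-1/2}$ and put $\varphi=Y/(Y_*w^m)$. The
set $\mathcal L$ of limit values of $\varphi$ as $w\to\infty$ is a compact
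subset of $\overline S\setminus\{0\}$, and (\ref{int}) becomes
\[
\varphi(w)=m(m-1)\int_{w_0/w}^1(1-\sigma)\sigma^{m-2}
\varphi(\sigma w)^{-1/2}\,d\sigma+o(1).
\]
The kernel is positive and has total mass $1$ on $[0,1]$. So $\mathcal L$ lies
in the convex hull of $\{\ell^{-1/2}:\ell\in\mathcal L\}$. The maximum of
$|\arg\ell|$ on $\mathcal L$ is thus at most half of itself, and
$\mathcal L\subset(0,\infty)$. The end points $\ell_-\le\ell_+$ of
$\mathcal L$ satisfy $\ell_+\le\ell_-^{-1/2}$ and $\ell_-\ge\ell_+^{-1/2}$,
which forces $\ell_-=\ell_+=1$.

Hence $Y\sim Y_*w^m$, and integration of $d^2Y/dw^2$ gives
$dY/dw\sim mY_*w^{m-1}$. Therefore
\[
w^{-1/p}\cdot(w,\sqrt{2Y},dY/dw)\longrightarrow(1,\sqrt{2Y_*},mY_*)\in K .
\]
This is a jet of the solution for which $Y=Y_*w^m$ exactly, and that solution
has the form $c(z-a)^{-p}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(b)}

Suppose that $u\notin W$ has at most $L$ determinations at every point. Let
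$\xi$ be a singular point which is not a pole. Let $K$ be the set of all
nonzero limits of sequences $\lambda_k^{-1}\cdot x(q_k)$ with $q_k\to\xi$ and
$\lambda_k\in\C^*$. By Lemma~\ref{L1}, $|\lambda_k|\to\infty$ in every such
sequence. The set $K$ is nonempty, closed and invariant under dilations. It is
also invariant under continuation along the solutions of (\ref{W}), because a
fixed path in the rescaled variable moves $q_k$ by only $O(1/|\lambda_k|)$. By
Lemma~\ref{L7} there are $q_k\to\xi$ and nonzero numbers $Z_k\to0$ such that
\[
Z_k\cdot x(q_k)\to y^* .
\]

Write (\ref{Y}) as the autonomous system
\[
\frac{dy}{d\zeta}=F(y,Z),\qquad \frac{dZ}{d\zeta}=Z .
\]
At the equilibrium $(y^*,0)$ its eigenvalues are $1$ and the three Fuchs
indices. By (\ref{indices}), all of them except $-1$ have positive real part.
For real $\zeta$ the system therefore has a local unstable manifold $U$ of
real codimension two, transverse to the eigenline of $-1$.

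The jet of the translate $c(z+t)^{-p}$ of the balance corresponds to
$y=(1+te^{-\zeta})^{-1}\cdot y^*$. Hence this eigenline is tangent at
$\sigma=1$ to the complex curve $\sigma\mapsto(\sigma\cdot y^*,0)$. By
transversality, the nearby curves
$\sigma\mapsto((\sigma Z_k)\cdot x(q_k),\sigma Z_k)$ meet $U$ at values
$\sigma_k\to1$. Replacing $Z_k$ by $\sigma_kZ_k$, we may assume that
$(Z_k\cdot x(q_k),Z_k)\in U$.

Now take $a=z(q_k)-Z_k$ and $e^{\zeta_0}=Z_k$, and let $y(\zeta)$ be the
solution of (\ref{Y}) defined by the germ $q_k$ near $\zeta_0$. The backward
orbit of a point of $U$ near the equilibrium stays near it, and so does the
flow of this orbit during a bounded imaginary time. For large $k$, therefore,
$y$ is holomorphic and close to $y^*$ in the half-strip
\[
\Re(\zeta-\zeta_0)\le0,\qquad |\operatorname{Im}(\zeta-\zeta_0)|\le2\pi L .
\]
The points $\zeta_0+2\pi ij$, $0\le j\le L$, give $L+1$ germs of $u$ at the
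same point, so two of these germs coincide. Hence $y$ has a period $2\pi il$
with $1\le l\le L$. It extends to a left half-plane, where it remains close to
$y^*$. By Lemma~\ref{L2}, $u$ has a pole at distance at most $|Z_k|$ from
$q_k$. The poles thus accumulate at $\xi$, contrary to Lemma~\ref{L3}(ii).
This completes the proof of Theorem~\ref{T1}. \qed

\medskip\noindent
{\bf Remark.}
Lemmas \ref{L4} and \ref{L7} use the third order in an essential way. We do
not know whether parts (a) and (b) of Theorem~\ref{T1} hold for the equations
of higher order covered by Theorem~\ref{T2}.

\begin{thebibliography}{99}

\bibitem{AD} A.~Alvarez and B.~Deroin,
Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2,
arXiv:2303.09313.

\bibitem{CTW} Y.~F.~Chang, M.~Tabor and J.~Weiss,
Analytic structure of the H\'enon--Heiles Hamiltonian in integrable and
nonintegrable regimes, J. Math. Phys. {\bf 23} (1982) 531--538.

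\bibitem{Chazy} J.~Chazy,
Sur les \'equations diff\'erentielles du troisi\`eme ordre et d'ordre
sup\'erieur dont l'int\'egrale g\'en\'erale a ses points critiques fixes,
Acta Math. {\bf 34} (1911) 317--385.

\bibitem{CM} R.~Conte and M.~Musette,
Elliptic general analytic solutions,
Stud. Appl. Math. {\bf 123} (2009) 63--81.

\bibitem{CN} R.~Conte and T.~W.~Ng,
Meromorphic solutions of a third order nonlinear differential equation,
J. Math. Phys. {\bf 51} (2010) 033518; arXiv:1002.1209.

\bibitem{E} A.~Eremenko,
Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation,
J. Math. Phys. Anal. Geom. {\bf 2} (2006) 278--286; arXiv:nlin/0504053.

\bibitem{G} S.~Gehlawat,
Structural stability of the Jouanolou foliations in every degree,
arXiv:2609.35597.

\bibitem{Kh1} A.~G.~Khovanskii,
Topological obstructions to the representability of functions by quadratures,
J. Dynam. Control Systems {\bf 1} (1995) 91--123.

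\bibitem{Kh2} A.~G.~Khovanskii,
{\it Topological Galois Theory} (Springer, Heidelberg, 2014).

\bibitem{TF} O.~Thual and U.~Frisch,
Natural boundary in the Kuramoto model,
{\it Combustion and nonlinear phenomena}, 327--336,
eds. P.~Clavin, B.~Larrouturou and P.~Pelc\'e
(\'Editions de physique, Les Ulis, 1986).

\bibitem{YCM} T.-L.~Yee, R.~Conte and M.~Musette,
Sur la ``solution analytique g\'en\'erale'' d'une \'equation diff\'erentielle
chaotique du troisi\`eme ordre,
IRMA Lectures in Mathematics and Theoretical Physics
(de Gruyter, Berlin, 2003); arXiv:nlin/0302056.

\bibitem{Z} L.~Zalcman,
A heuristic principle in complex function theory,
Amer. Math. Monthly {\bf 82} (1975) 813--817.

\end{thebibliography}

\end{document}
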